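\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bi}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Generic tropical complete intersections need not be shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropical variety of $c$ generic Laurent polynomials with Newton polytopes $P_1,\dots,P_c$ is a subfan $\Sigma(P)$ of the normal fan of $P_1+\dots+P_c$, and this is its unique coarsest fan structure. Markwig and Yu raised the question whether these tropical varieties are shellable. We show that $\Sigma(P)$ need not be shellable. Our example has dimension $68$, and its Newton polytopes are two simplices and a number of polygons. As a consequence, when dimension and codimension are large, the tuples of polytopes with a non-shellable fan are dense. The main step is to find a convex cone inside which a product of two tropical hyperplanes cannot be shelled starting from the boundary.
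\end{abstract}

\maketitle

\section{Introduction}

We use the minimum as tropical addition, and we write $\TP^{d-1}=\RR^d/\RR\one$ with $\one=(1,\dots,1)$. The \emph{tropical hyperplane} in $\TP^{d-1}$ consists of the points whose smallest coordinate occurs at least twice.

Let $P=(P_1,\dots,P_c)$ be a tuple of lattice polytopes in $(\RR^n)^*$. A \emph{generic complete intersection} is the common zero set in $(\CC^*)^n$ of Laurent polynomials with these Newton polytopes and with generic coefficients. Sturmfels and Tevelev \cite{ST08} described its tropical variety as an explicit subfan $\Sigma(P)$ of the normal fan of the Minkowski sum $P_1+\dots+P_c$. If $c=1$, or more generally if all $P_i$ have the same normal fan, then $\Sigma(P)$ is a skeleton of that normal fan. It is then shellable by the theorem of Bruggesser and Mani \cite{BM71}, because skeleta inherit shellability \cite[theorem 2.9]{BW96}.

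Markwig and Yu \cite{MY09} proved Develin's conjecture that the space of tropically collinear points is shellable. They suggested that many classes of tropical varieties might have this property, and they named generic complete intersections as the open case. In this paper we show that the fans $\Sigma(P)$ are not always shellable.

In Section 2 we recall the fan $\Sigma(P)$ and check that it depends only on the tropical variety as a set.

In Section 3 we study a product $Y$ of two tropical hyperplanes. We construct a convex cone $B$ and a family $\cS$ of maximal cones of $Y$ in which each member has a ring of facets shared only with other members, and this ring cannot be contracted without touching $\partial B$. Once $\partial B$ is covered, no member of $\cS$ can be the first one to enter a shelling. The rings come from bounded polygons of tropical surfaces in $\TP^3$. Such a surface always has unbounded polygons, so we use many surfaces, alternating between the two factors of $Y$. A cone that is unbounded in one surface is bounded in the next, and the chain closes up after six steps.

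In Section 4 we add equations which replace $Y\cap B$ by many copies glued along $\partial B$. In any ordering, some copy is reached from its boundary. This use of the pigeonhole principle is borrowed from the non-partitionable complex of Duval, Goeckner, Klivans and Martin \cite{DGKM16}. Ruling out a shelling by showing that no cell can be peeled off at the boundary is the classical argument for Rudin's ball \cite{Rud58}. Altogether we obtain:

\begin{theorem}\label{thm-main}
There is a number $c_0$ such that for all $c\ge c_0$ and $n\ge c+68$ there are lattice polytopes $P_1,\dots,P_c\subset(\RR^n)^*$ for which $\Sigma(P)$ is not shellable. If $n\ge c+69$, then up to scaling these tuples are dense among all $c$-tuples of polytopes in the Hausdorff metric. In particular, all $P_i$ can then be chosen full-dimensional.
\end{theorem}

This is the combination of theorem \ref{thm-nonshell} and corollary \ref{cor-dense}. It answers the question of Markwig and Yu for the fans of \cite{ST08}. For the space of collinear points they passed to a finer fan. We do not decide whether every $\Sigma(P)$ has some shellable refinement.

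Earlier work established shellability for several other families. Besides \cite{MY09}, these include the space of phylogenetic trees \cite{TZ98}, symmetric matrices of tropical rank two \cite{CLY24}, compactified tropical hypersurfaces \cite{BJW25}, and Bergman fans with their fine structure \cite{AK06} or any nested set structure \cite{BDNPP26, CFL26}. On the topological side, Hacking \cite{Hac08} proved that the link of a tropical variety has only top rational homology under smoothness and connectedness hypotheses. Hiatt, Simpson, Wang and Wu \cite{HSWW26} recently constructed a sch\"on variety whose link is not a wedge of spheres. Our obstruction is of a different kind: it uses the shapes of the cones and not the homotopy type of the link.

\section{The fan $\Sigma(P)$ of a generic complete intersection}

\subsection{The fan structure}

For $w\in\RR^n$ let $P_i^w$ be the face of $P_i$ on which $w$ is minimal, and let $P^w=(P_1^w,\dots,P_c^w)$.

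\begin{definition}
The fan $\Sigma(P)$ is the subfan of the normal fan of $P_1+\dots+P_c$ whose support consists of all $w$ with
\[
\dim\sum_{i\in I}P_i^w\ \ge\ |I|\qquad\text{for all } I\subset\{1,\dots,c\}.
\]
\end{definition}

By Rado's theorem, the condition says that there are linearly independent vectors $v_1,\dots,v_c$ with $v_i$ parallel to $P_i^w$. By \cite[theorem 4.6]{ST08}, the support $|\Sigma(P)|$ is the tropical variety of a generic complete intersection with Newton polytopes $P_i$. In particular, $\Sigma(P)$ is empty or pure of dimension $n-c$. Cones of dimension $n-c-1$ are called \emph{ridges}.

A general tropical variety has no coarsest fan structure \cite{ST08}. The next statement shows that ours do. It is not needed for the construction.

\begin{proposition}
Every fan with support $|\Sigma(P)|$ refines $\Sigma(P)$.
\end{proposition}

\begin{proof}
Call a point regular if $|\Sigma(P)|$ agrees with a linear space near it. We first show that a point $w$ in the relative interior of a ridge is not regular. The faces $F_i=P_i^w$ are parallel to a common space $L$ of dimension $c+1$, and their directions span $L$. If $w$ were regular, then the mixed volume $V(F_1^u,\dots,F_c^u)$ would be non-zero for only two opposite directions $\pm u\in L^*$. The expansion of a mixed volume over facet normals then gives $V(S,F_1,\dots,F_c)=0$ for each segment $S\subset u^\perp$. (See \cite[Section 5.1]{Sch14} for the facts on mixed volumes used here.)

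Choose independent vectors $v_i$ parallel to $F_i$. Some $F_i$ has a direction outside their span, and using it in place of $v_i$ gives a second independent choice with a different span. So we may assume that the $v_i$ do not span $u^\perp$. A segment $S\subset u^\perp$ independent of the $v_i$ has $V(S,F_1,\dots,F_c)>0$, which is a contradiction.

The regular points form an open subset of $|\Sigma(P)|$, so no point of a ridge is regular. Thus the connected components of the regular locus are the relative interiors of the maximal cones of $\Sigma(P)$. In any fan with the same support, the relative interior of a maximal cone is connected and regular. Hence it lies in one cone of $\Sigma(P)$.
\end{proof}

\subsection{Shellings}

We regard a fan as a polytopal complex by dividing out its lineality space and intersecting with a sphere. We use the standard notion of shelling \cite[definition 8.1]{Zie95}.

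\begin{definition}
A \emph{shelling} of a pure polytopal complex is an ordering $F_1,F_2,\dots$ of its maximal cells such that either the cells are points, or for each $j>1$ the set
\[
U_j=F_j\cap(F_1\cup\dots\cup F_{j-1})
\]
is the union of a non-empty initial segment of a shelling of $\partial F_j$.
\end{definition}

We need two standard consequences.

\begin{lemma}\label{lem-shelling}
\leavevmode
\begin{enumerate}
\item In a shelling of a complex of positive dimension, each $U_j$ with $j>1$ is a union of facets of $F_j$, each contained in an earlier cell, and $H_1(\partial F_j\setminus U_j)=0$.
\item If $\Sigma(P)$ is shellable and $w\in|\Sigma(P)|$, then $\Sigma(P^w)$ is shellable.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U_j$ is a ball or the whole sphere $\partial F_j$ \cite[proposition 4.7.22]{BLSWZ99}, so (a) follows from Alexander duality. A polytopal complex is shellable if and only if the dual of its face lattice is CL-shellable \cite{BW83}, and this property passes to intervals. The face lattice of $\Sigma(P^w)$ is the interval above the smallest cone containing $w$. This proves (b).
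\end{proof}

\section{A convex cone in a product of two tropical hyperplanes}

\subsection{A tropical surface in $\TP^3$}

Let $O=\{1,2,3,4\}$, $W=\{1,2,3\}\times O$ and $A=O\sqcup W$. We identify $\TP^3$ with the hyperplane $T=\one^\perp\subset\RR^4$, and we write $\bar\xi\in T$ for the class of $\xi\in\RR^4$. Put
\[
\alpha=(1,6,7,8),\qquad \delta=(-5,1,1,3)\in T.
\]
For $a<b$ in $O$, let $r^{ab}$ be the vector obtained from $\alpha$ by setting the entries $a$ and $b$ to zero. The products $\delta_i\alpha_i$ are $-5,6,7,24$. Therefore
\begin{equation}\label{eq-delta}
\langle\delta,r^{ab}\rangle>0\quad\text{for all } a<b,\qquad \langle\delta,\alpha\rangle=32,\qquad \langle\one,\alpha\rangle=22.
\end{equation}
Let $R\subset T$ be the cone spanned by the six vectors $\bar r^{ab}$.

Let $\beta_1,\dots,\beta_4$ be the standard basis of $\RR^4$. We will choose further points $\beta_w$, $w\in W$, in the interior of the tetrahedron $\conv(\beta_1,\dots,\beta_4)$, so that no four of the sixteen points are coplanar. Define a linear map $\chi:\RR^4\times\RR\to\RR^A$ by
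\[
\chi(\xi,h)_i=\xi_i+h\alpha_i\quad(i\in O),\qquad
\chi(\xi,h)_w=\langle\beta_w,\xi\rangle\quad(w\in W).
\]
It is injective because $\langle\beta_w,\alpha\rangle>0$.

The points $\xi\in T$ for which the smallest entry of $\chi(\xi,1)$ occurs at least twice form a tropical surface. This surface is dual to the regular subdivision $\cD$ of the tetrahedron with height $\alpha_i$ at $\beta_i$ and height $0$ at each $\beta_w$. We view the cells of $\cD$ as subsets of $A$. By general position, edges have two elements and two-dimensional cells have three.

An edge $f\not\subset O$ is called \emph{interior}. It is dual to a bounded polygon $C_f\subset T$. For $\xi\in\relint C_f$, the vector $\chi(\xi,1)$ is minimal exactly on $f$. The sides of $C_f$ correspond to the triangles $f\cup\{v\}$ of $\cD$.

\begin{lemma}\label{lem-surface}
The points $\beta_w$ can be chosen such that the following hold.
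\begin{enumerate}
\item For all $s$ and all $a<b$, the pair $\{(s,a),(s,b)\}\subset W$ is an edge of $\cD$.
\item For all $s$, all $a<b$ and all $a'<b'$, we have $\langle\beta_{(s,b)}-\beta_{(s,a)},\,r^{a'b'}\rangle>0$.
\item For every interior edge $f$ there is a point $q_f\in\relint C_f$ with $q_f\notin R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a tetrahedron with vertices numbered $1,\dots,4$. For $i=4,\dots,11$, place a new vertex $i+1$ just beyond the facet $\{i-2,i-1,i\}$. No edge is lost in this process. We get a simplicial $3$-polytope with $12$ vertices, in whose graph $\{1,\dots,4\}$, $\{5,\dots,8\}$ and $\{9,\dots,12\}$ are cliques.

Choose coordinates $(\lambda,y)\in\RR\times\RR^2$ in which the vertices have distinct values of $\lambda$. Label the vertices of the $s$-th clique by $(s,1),\dots,(s,4)$ in order of increasing $\lambda$. Identify $\RR^2$ with a complement of $\RR\delta$ in $T$, and for small $\eta>0$ put
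\[
\beta_w=\tfrac14\one+\eta\,(\lambda_w\delta+\eta\,y_w).
\]
These points are the vertices of an affine copy of our polytope. By \eqref{eq-delta}, for small $\eta$ they satisfy
\begin{equation}\label{eq-order}
\langle\beta_w-\beta_{w'},r^{ab}\rangle>0\ \text{ if }\lambda_w>\lambda_{w'},
\qquad
0<\frac{\langle\beta_w,\alpha\rangle}{\langle\beta_w,\beta_l\rangle}<32\ \text{ for } l\in O,
\end{equation}
since the quotient tends to $22$. A slight perturbation puts the sixteen points in general position. It preserves \eqref{eq-order} and the combinatorial type of the polytope.

The polytope $\conv(\beta_w:w\in W)$ is the cell of $\cD$ selected by $\xi=0$. This gives (a), and \eqref{eq-order} gives (b).

Suppose that (c) fails for $f$. Since $R$ is closed, $C_f\subset R$. Let $w_0\in W$ have the smallest value of $\lambda$. By \eqref{eq-order}, at a non-zero point $\xi\in R$ no other element of $W$ can be a position of the minimum of $\chi(\xi,1)$. Hence $f=\{w_0,i\}$ with $i\in O$, and each side of $C_f$ comes from a triangle $f\cup\{i'\}$ with $i'\in O$. So $C_f$ is a triangle, and all three elements $i'\ne i$ occur.

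Choose $l\in\{1,2,3\}\setminus\{i\}$. At one corner $\bar\xi$ of $C_f$, the minimum is attained at $w_0$ and on all of $O\setminus\{l\}$. If we normalize this minimum to be $0$, then
\[
\xi=-\alpha+\kappa\beta_l\qquad\text{with}\qquad \kappa=\langle\beta_{w_0},\alpha\rangle/\langle\beta_{w_0},\beta_l\rangle .
\]
As $\delta_l\le1$ and $0<\kappa<32$, we get $\langle\delta,\xi\rangle=-32+\kappa\delta_l<0$. But $\delta$ is non-negative on $R$ by \eqref{eq-delta}, which is a contradiction.
\end{proof}

We fix such points $\beta_w$ and $q_f$, and a polytope $D\subset T$ containing all the polygons $C_f$. Let
\[
K=\conv\big(\{\chi(0,1)\}\cup\{\chi(r^{ab},0):a<b\}\big)\subset\RR^A .
\]

For each interior edge $f=\{v,v'\}$ we choose a linear map $\Psi_f:\RR^A\to T$ with
\begin{equation}\label{eq-psi}
\Psi_f(\chi(\xi,h))=\bar\xi-hq_f,\qquad
z_v-z_{v'}=\langle\beta_v-\beta_{v'},\Psi_f(z)\rangle\quad\text{for all } z\in\RR^A .
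\end{equation}
The first formula defines $\Psi_f$ on the image of $\chi$, and the second holds there because $q_f\in C_f$. This image has a complement contained in the hyperplane $z_v=z_{v'}$, and we let $\Psi_f$ vanish on that complement.

The next lemma says that the polygon $C_f$ survives a change of heights in a direction close to $K$, for as long as we can follow its point $q_f$ inside $D$.

\begin{lemma}\label{lem-stable}
There is a $\theta>0$ such that the following hold for every interior edge $f$ and every $z\in\RR^A$ at distance at most $\theta$ from $K$.
\begin{enumerate}
\item $\Psi_f(z)\ne0$.
\item If $u\in D$, $\Lambda\ge0$ and $\Psi_f(\chi(u,1)+\Lambda z)=0$, then $\chi(u,1)+\Lambda z$ is minimal exactly on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $K$ has the form $\chi(r,h)$ with $\bar r\in R$ and $h\ge0$. If $h>0$, then $\bar r\ne hq_f$ because $q_f\notin R$. If $h=0$, then $\bar r\ne0$ by \eqref{eq-delta}. So $|\Psi_f|$ has a positive lower bound on a fixed neighbourhood of $K$, which proves (a).

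In (b) we have $u-q_f+\Lambda\Psi_f(z)=0$. Thus $\Lambda$ is bounded by a constant independent of $\theta$, for small $\theta$. Replacing $z$ by a nearest point of $K$, we find
\[
\chi(u,1)+\Lambda z=\chi(\xi,h)+O(\theta)\qquad\text{with } h\ge1 .
\]
Applying $\Psi_f$ gives $\bar\xi=hq_f+O(\theta)$. Up to a multiple of $\one$, our vector is therefore $h\chi(q_f,1)+O(\theta)$. For small $\theta$ its entries outside $f$ exceed those in $f$. The two entries in $f$ are equal by \eqref{eq-psi}.
\end{proof}

\subsection{A cyclic system of surfaces}

Let $V=\ZZ/6\ZZ\times W$. We call $\{k\}\times W$ the \emph{level} $k$, and we call $\{k\}\times\{s\}\times O$ the \emph{block} $s$ of that level. Let $V^0$ and $V^1$ be the unions of the even and of the odd levels. Each has $36$ elements. Put
\[
N=\RR^{V^0}/\RR\one\times\RR^{V^1}/\RR\one=\TP^{35}\times\TP^{35},
\]
and let $Y\subset N$ be the product of the two tropical hyperplanes. It has dimension $68$, and $Y=\Sigma(\Delta^0,\Delta^1)$ for two standard simplices $\Delta^0,\Delta^1\subset N^*$.

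The cones of $Y$ are indexed by the sets $J\subset V$ having at least two elements of each parity. The relative interior of the cone $Y_J$ consists of those $x$ whose restriction to $V^j$ is minimal exactly on $J\cap V^j$, for $j=0,1$. Maximal cones have $|J|=4$. Ridges have $|J|=5$, and each ridge lies in three maximal cones.

\begin{definition}
For $k\in\ZZ/6\ZZ$, $s\in\{1,2,3\}$ and $a<b$ in $O$, we call
\[
e=[k,s,a,b]:=\{(k-1,s,a),\,(k-1,s,b)\}\subset V
\]
a \emph{marked pair}. Note that $a\le3$. The \emph{chart} $A_e\subset V$ is the union of level $k-2$ and block $a$ of level $k$. We identify $A_e$ with $A$, the level with $W$ and the block with $O$.

Let $\rho_e:\RR^V\to\RR^A$ be the restriction to $A_e$, and let $\iota_e:\RR^A\to\RR^V$ be the extension by zero. The \emph{slope} of $x\in\RR^V$ at $e$ is
\[
\sigma_e(x)=x_{(k-1,s,b)}-x_{(k-1,s,a)} .
\]
\end{definition}

The sets $e$ and $A_e$ have opposite parities. Whenever we write $e\cup J$ for a subset $J\subset A$, we regard $J$ as a subset of $A_e$. Our family of maximal cones is
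\[
\cS=\{\,Y_{e\cup f}\ :\ e\text{ a marked pair},\ f\text{ an interior edge of }\cD\,\}.
\]

\begin{lemma}\label{lem-closed}
Let $e$ be a marked pair and let $J$ be a triangle of $\cD$. Then the three maximal cones containing the ridge $Y_{e\cup J}$ belong to $\cS$.
\end{lemma}

\begin{proof}
Let $e=[k,s,a,b]$. The three cones are $Y_{e\cup f}$, where $f$ is an edge of $J$. If $f$ is interior, there is nothing to prove. Otherwise $f=\{a',b'\}\subset O$ with $a'<b'$. As a subset of $V$, it is then the marked pair $e'=[k+1,a,a',b']$. The chart $A_{e'}$ contains level $k-1$, and there $e$ becomes the pair $\{(s,a),(s,b)\}\subset W$. This is an interior edge by lemma \ref{lem-surface}(a), so again the cone is in $\cS$.
\end{proof}

We now attach a point to each marked pair. It depends on a large parameter $t$.

\begin{definition}
For $e=[k,s,a,b]$, the vector $p_e\in\RR^V$ has the following entries.
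\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l}
\text{level} & \text{entries of } p_e\\ \hline
k-3 & \langle\beta_w,r^{ab}\rangle\ \text{ at } w\in W\\
k-2 & 0\\
k-1 & r^{ab}\ \text{ on block } s,\quad t\alpha\ \text{ on the other blocks}\\
k   & 0\ \text{ on block } a,\quad t^3\alpha\ \text{ on the other blocks}\\
k+1 & t^2\alpha\ \text{ on every block}\\
k+2 & \alpha\ \text{ on every block}
\end{array}
\]
\end{definition}

Thus $p_e$ is zero on $e\cup A_e$ and positive elsewhere. The powers of $t$ are chosen to make the next lemma true. It is the reason why the chain of surfaces can be closed up inside one convex set.

\begin{lemma}\label{lem-separation}
Let $\theta>0$. For $t$ large enough, the following holds for every marked pair $e$. If $y\in\conv(p_{e'}:e'\ne e)$ and $\sigma_e(y)=0$, then $\rho_e(y)=\Lambda z$ with $\Lambda>0$ and with $z$ at distance at most $\theta$ from $K$.
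\end{lemma}

\begin{proof}
Let $e=[k,s,a,b]$ and $e'=[k',s',a',b']\ne e$. The slope $\sigma_e$ reads block $s$ of level $k-1$. The map $\rho_e$ reads level $k-2$ and block $a$ of level $k$. Recall that $\chi(0,1)$ equals $\alpha$ on $O$ and $0$ on $W$, and that $\alpha_b-\alpha_a\ge1$. From the definition of $p_{e'}$ we obtain the following table. All implied constants are independent of $t$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|l}
 & \text{case} & \sigma_e(p_{e'}) & \rho_e(p_{e'})\\ \hline
1 & k'=k+1,\ s'=a    & 0        & \chi(r^{a'b'},0)\\
2 & k'=k+1,\ s'\ne a & 0        & t\,\chi(0,1)+O(1)\\
3 & k'=k-1           & \ge0     & t^2\chi(0,1)+O(t)\\
4 & k'=k,\ a'\ne a   & \ge-8    & t^3\chi(0,1)\\ \hline
5 & k'=k,\ a'=a      & \ge1     & 0\\
6 & k'=k-2           & \ge t^2  & O(t^3)\\
7 & k'=k+3           & \ge1     & O(t^2)\\
8 & k'=k+2           & \langle\beta_{(s,b)}-\beta_{(s,a)},r^{a'b'}\rangle & O(1)
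\end{array}
\]
In case 5, either $s'\ne s$ and the slope is $t(\alpha_b-\alpha_a)$, or $s'=s$ and $b'\ne b$ and the slope is $\alpha_b$. In case 8 the slope is a positive constant by lemma \ref{lem-surface}(b).

In the cases $j=1,\dots,4$, the vector $t^{1-j}\rho_e(p_{e'})$ is at distance $O(1/t)$ from $K$. In the cases $5,\dots,8$, the slope is positive and $|\rho_e(p_{e'})|\le Ct^2\sigma_e(p_{e'})$ for a constant $C$.

Write $y$ as a convex combination $\sum\mu_{e'}p_{e'}$. Let $M_j$ be the sum of the coefficients in case $j$, and put
\[
\Lambda=M_1+tM_2+t^2M_3+t^3M_4 .
\]
Negative slopes occur only in case 4. So $\sigma_e(y)=0$ implies
\[
\sum_{\text{cases }5\text{--}8}\mu_{e'}\,\sigma_e(p_{e'})\ \le\ 8M_4\ \le\ 8\Lambda/t^3 .
\]
It follows that $\Lambda>0$, since otherwise all coefficients would vanish. It also follows that the cases $5,\dots,8$ contribute a vector of length at most $8C\Lambda/t$ to $\rho_e(y)$. Since $K$ is convex, $\rho_e(y)/\Lambda$ is at distance $O(1/t)$ from $K$.
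\end{proof}

\subsection{The cone $B$}

Fix $\theta$ as in lemma \ref{lem-stable}, and then fix $t$ as in lemma \ref{lem-separation}. We place a small copy of $D$ at each point $p_e$ and take the convex hull:
\[
\Pi_\varepsilon=\conv\{\,p_e+\varepsilon\,\iota_e\chi(u,1)\ :\ e\text{ a marked pair},\ u\in D\,\}\subset N .
\]
For a marked pair $e$ and an interior edge $f$, consider the linear map
\[
\Theta_{e,f}=(\sigma_e,\ \Psi_f\circ\rho_e):N\to\RR\times T .
\]
It is well defined on $N$ because $\Psi_f(\one)=\Psi_f(\chi(\one,0))=0$.

\begin{lemma}\label{lem-section}
If $\varepsilon>0$ is small enough, then $\Pi_\varepsilon\cap\ker\Theta_{e,f}\subset\relint Y_{e\cup f}$ for all $e$ and $f$.
\end{lemma}

\begin{proof}
Otherwise there are a fixed pair $e,f$, a sequence $\varepsilon\to0$, and points $x\in\Pi_\varepsilon\cap\ker\Theta_{e,f}$ which are not in $\relint Y_{e\cup f}$. Represent them in $\RR^V$ as
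\[
x=(1-\nu)\big(p_e+\varepsilon\,\iota_e\chi(u,1)\big)+\nu\big(y+O(\varepsilon)\big)
\]
with $0\le\nu\le1$, $u\in D$ and $y\in\conv(p_{e'}:e'\ne e)$.

By lemma \ref{lem-separation} and lemma \ref{lem-stable}(a), the map $\Theta_{e,f}$ has no zero on the compact set $\conv(p_{e'}:e'\ne e)$. On the other hand, $\Theta_{e,f}(p_e)=0$. Hence $\Theta_{e,f}(x)=0$ forces $\nu=O(\varepsilon)$, and so $x\to p_e$.

Pass to a subsequence along which $\nu/\varepsilon\to\nu_0$, $u\to u_0$ and $y\to y_0$. As $\sigma_e\circ\iota_e=0$, the equation $\sigma_e(x)=0$ gives $\nu_0\sigma_e(y_0)=0$. Moreover
\[
\rho_e(x)/\varepsilon\ \longrightarrow\ \chi(u_0,1)+\nu_0\rho_e(y_0),
\]
and this limit lies in the kernel of $\Psi_f$. Either $\nu_0=0$, or lemma \ref{lem-separation} applies to $y_0$. In both cases lemma \ref{lem-stable}(b) shows that the limit is minimal exactly on $f$.

The two entries of $x$ in $f$ are equal by \eqref{eq-psi}. So $\rho_e(x)$ is eventually minimal exactly on $f$. The two entries of $x$ in $e$ are equal as well. Finally, the entries of $x$ in $e\cup A_e$ tend to $0$, and all other entries have positive limits. Thus $x\in\relint Y_{e\cup f}$ eventually, which is a contradiction.
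\end{proof}

The following proposition is all that the next section uses from this one. We write $\partial G$ for the relative boundary of a cone $G$.

\begin{proposition}\label{prop-cone}
There is a pointed, full-dimensional, rational polyhedral cone $B\subset N$ such that for every $G\in\cS$ there is a closed curve $\gamma\subset\partial G\cap\inter B$ with these properties.
\begin{enumerate}
\item If a facet of $G$ meets $\gamma$, then all three maximal cones of $Y$ containing this facet belong to $\cS$.
\item The class of $\gamma$ in $H_1(\partial G\cap\inter B)$ is not zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\varepsilon$ as in lemma \ref{lem-section}. We also take it so small that, for $u\in D$, all entries of $\varepsilon\chi(u,1)$ are smaller than the positive entries of the vectors $p_e$.

The finitely many closed sets $\ker\Theta_{e,f}\setminus\relint Y_{e\cup f}$ are disjoint from $\Pi_\varepsilon$. Choose a rational polytope which contains $\Pi_\varepsilon$ in its interior and is still disjoint from them. It does not contain the origin. Let $B$ be the cone over it. Then $B$ is pointed and full-dimensional, and
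\begin{equation}\label{eq-nozero}
\Theta_{e,f}\ \text{ has no zero on }\ \partial Y_{e\cup f}\cap\inter B .
\end{equation}

Let $G=Y_{e\cup f}$. List the triangles $f\cup\{v_1\},\dots,f\cup\{v_l\}$ of $\cD$ in the cyclic order of the sides of $C_f$. Here $l\ge3$, and the $v_i$ are distinct. The affine map
\[
\varphi(u)=p_e+\varepsilon\,\iota_e\chi(u,1)
\]
sends $\partial C_f$ into $\partial G\cap\inter B$. It sends the corner between the sides $i$ and $i+1$ into the cone $Y_{e\cup f\cup\{v_i,v_{i+1}\}}$. Move the image of each corner slightly into the relative interior of that cone, and join consecutive points by segments. Let $\gamma$ be the resulting closed curve in $\partial G\cap\inter B$.

The $i$-th open segment of $\gamma$ lies in $\relint Y_{e\cup f\cup\{v_i\}}$. So the only facets of $G$ that meet $\gamma$ are the ridges $Y_{e\cup f\cup\{v_i\}}$. Now (a) follows from lemma \ref{lem-closed}.

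Let $T_f\subset T$ be the linear plane parallel to $C_f$. By \eqref{eq-psi}, the map $\Psi_f\circ\rho_e$ sends $G$ into $T_f$. Since $\sigma_e$ vanishes on $G$, \eqref{eq-nozero} shows that it sends $\partial G\cap\inter B$ into $T_f\setminus\{0\}$. We have
\[
\Psi_f\rho_e\varphi(u)=\varepsilon(u-q_f),
\]
so the image of $\varphi(\partial C_f)$ winds once around the origin. The same holds for the nearby curve $\gamma$, which proves (b).
\end{proof}

\section{Non-shellability of $\Sigma(P)$}

It remains to force the boundary of $B$ to be covered first. Write
\[
B=\{x\in N:\ell_1(x)\ge0,\dots,\ell_g(x)\ge0\}
\]
with non-zero integer linear forms $\ell_j$, and fix an integer $m>g\,|\cS|$. On $N\times\RR^g$ we use coordinates $(x,\zeta_1,\dots,\zeta_g)$. In the dual space we define the lattice polygons
\[
Q_j=\conv\{\,i^2\ell_j-i\,\zeta_j\ :\ i=0,\dots,m\,\},\qquad j=1,\dots,g .
\]

\begin{theorem}[Non-shellability]\label{thm-nonshell}
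The $68$-dimensional fan
\[
\Sigma=\Sigma(\Delta^0,\Delta^1,Q_1,\dots,Q_g)\subset N\times\RR^g
\]
is not shellable.
\end{theorem}

\begin{proof}
We first describe the cones of $\Sigma$ that lie over $B$. Let $1\le i\le m$. The vertices of $Q_j$ with indices $i-1$ and $i$ take the same value at $(x,\zeta)$ if and only if $\zeta_j=(2i-1)\ell_j(x)$. In that case the value of the vertex with index $i'$ exceeds theirs by $(i'-i)(i'-i+1)\ell_j(x)$. Hence these two vertices span an edge of $Q_j$, and its normal cone is
\[
\{\,\zeta_j=(2i-1)\ell_j(x),\ \ \ell_j(x)\ge0\,\}.
\]

Let $\tau$ be a cone of $Y$ which meets $\inter B$, and let $\bi=(i_1,\dots,i_g)\in\{1,\dots,m\}^g$. Put
\[
\tau_\bi=\{\,(x,\zeta)\ :\ x\in\tau\cap B,\ \ \zeta_j=(2i_j-1)\ell_j(x)\text{ for all } j\,\}.
\]
This cone projects isomorphically onto $\tau\cap B$. A point in its relative interior selects one edge of each $Q_j$, together with the faces of $\Delta^0$ and $\Delta^1$ dual to $\tau$. The $g$ edge directions are linearly independent modulo $N^*$. So $\tau_\bi$ is a cone of $\Sigma$, and it is maximal if $\tau$ is maximal.

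A cone of $\Sigma$ containing $\tau_\bi$ selects a face of each of these faces, and none of the selected faces is a vertex. It must therefore select the same edges of the $Q_j$. Consequently:
\begin{equation}\label{eq-star}
\text{the maximal cones of $\Sigma$ containing $\tau_\bi$ are the $G_\bi$ with $G\supset\tau$ maximal in $Y$.}
\end{equation}

Now suppose that $\Sigma$ has a shelling. For $G\in\cS$ and $1\le j\le g$, call $\bi$ \emph{leading} for $(G,j)$ if $G_\bi$ is the earliest of the $m$ cones $G_{\bi'}$ for which $\bi'$ agrees with $\bi$ outside position $j$. For each pair $(G,j)$ there are exactly $m^{g-1}$ leading indices. As $g\,|\cS|\,m^{g-1}<m^g$, some $\bi$ is not leading for any pair. We fix this $\bi$.

Among the cones $G_\bi$ with $G\in\cS$, consider the earliest one. Let $U$ be its intersection with the union of all earlier cones of $\Sigma$. We identify $G_\bi$ with $G\cap B$. Its relative boundary is
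\[
\partial(G\cap B)=(\partial G\cap B)\cup(G\cap\partial B).
\]

For each $j$ there is an earlier cone $G_{\bi'}$, where $\bi'$ differs from $\bi$ only in position $j$. This cone contains the face $G_\bi\cap\{\ell_j=0\}$. Thus $U$ contains $G\cap\partial B$, and
\begin{equation}\label{eq-inside}
\partial(G\cap B)\setminus U\ \subset\ \partial G\cap\inter B .
\end{equation}

Let $\gamma$ be the curve that proposition \ref{prop-cone} gives for $G$. We claim that $\gamma$ does not meet $U$. Otherwise, by lemma \ref{lem-shelling}(a), it meets a facet of $G_\bi$ which lies in an earlier maximal cone. Since $\gamma\subset\inter B$, this facet is $\tau_\bi$ for a facet $\tau$ of $G$. By \eqref{eq-star} and proposition \ref{prop-cone}(a), the earlier cone is $G'_\bi$ for some $G'\in\cS$. This contradicts the choice of $G$, and the claim follows.

So $\gamma$ lies in $\partial(G\cap B)\setminus U$. By lemma \ref{lem-shelling}(a) it is null-homologous there. By \eqref{eq-inside} it is then null-homologous in $\partial G\cap\inter B$, contrary to proposition \ref{prop-cone}(b).
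\end{proof}

Put $c_0=g+2$. The example can be planted in any other system of sufficiently large dimension and codimension.

\begin{corollary}\label{cor-dense}
Let $c\ge c_0$.
\begin{enumerate}
\item If $n\ge c+68$, there is a $c$-tuple $Q$ of lattice polytopes in $(\RR^n)^*$ such that $\Sigma(Q)$ is not shellable.
\item If $n\ge c+69$ and $P_1,\dots,P_c\subset(\RR^n)^*$ are arbitrary lattice polytopes, there are lattice polytopes $Q'_1,\dots,Q'_c$ such that
\[
\Sigma(kP_1+Q'_1,\dots,kP_c+Q'_c)
\]
is not shellable for any integer $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Adding a new coordinate, together with a segment in its direction, does not change the fan. Adding a coordinate alone multiplies the fan by a line. So (a) follows from theorem \ref{thm-nonshell}.

For (b), choose a non-zero integer vector $w$ such that each $P_i^w$ is a vertex. By (a) there is a tuple $Q'$ of lattice polytopes in the hyperplane $w^\perp$ for which $\Sigma(Q')$ is not shellable. The face $(kP_i+Q'_i)^w$ is a translate of $Q'_i$. Now apply lemma \ref{lem-shelling}(b).
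\end{proof}

Scaling does not change the fan, and $P_i+\frac1kQ'_i$ tends to $P_i$. Since rational polytopes are dense among all polytopes, this completes the proof of theorem \ref{thm-main}.

\begin{remark}
We have not tried to minimize the dimension $68$ or the number $c_0$. Two equations suffice for the obstruction in proposition \ref{prop-cone}, and the others only serve to cover $\partial B$. We do not know whether $\Sigma(P_1,P_2)$ is always shellable.
\end{remark}

\begin{thebibliography}{BLSWZ99}

\bibitem[AK06]{AK06} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem[BDNPP26]{BDNPP26} S.~Backman, G.~Dorpalen-Barry, A.~Nathanson, E.~Partida and N.~Prime, \emph{Line shellings of geometric lattices}, arXiv:2601.05119.

\bibitem[BJW25]{BJW25} G.~Balla, M.~Joswig and L.~Weis, \emph{Shellings of unbounded polyhedra}, arXiv:2506.07241.

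\bibitem[BLSWZ99]{BLSWZ99} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented matroids}, second edition, Cambridge University Press, 1999.

\bibitem[BW83]{BW83} A.~Bj\"orner and M.~Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem[BW96]{BW96} A.~Bj\"orner and M.~Wachs, \emph{Shellable nonpure complexes and posets I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem[BM71]{BM71} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[CLY24]{CLY24} M.~Cai, K.~Lee and J.~Yu, \emph{The tropical variety of symmetric rank 2 matrices}, arXiv:2404.08121.

\bibitem[CFL26]{CFL26} B.~Coron, L.~Ferroni and S.~Li, \emph{Structural properties of nested set complexes}, arXiv:2601.05188.

\bibitem[DGKM16]{DGKM16} A.~M.~Duval, B.~Goeckner, C.~J.~Klivans and J.~L.~Martin, \emph{A non-partitionable Cohen--Macaulay simplicial complex}, Adv. Math. \textbf{299} (2016), 381--395.

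\bibitem[Hac08]{Hac08} P.~Hacking, \emph{The homology of tropical varieties}, Collect. Math. \textbf{59} (2008), 263--273.

\bibitem[HSWW26]{HSWW26} S.~Hiatt, C.~Simpson, B.~Wang and C.~Wu, \emph{Topology and Euler characteristics of tropical varieties}, arXiv:2606.10817.

\bibitem[MY09]{MY09} H.~Markwig and J.~Yu, \emph{The space of tropically collinear points is shellable}, Collect. Math. \textbf{60} (2009), 63--77.

\bibitem[Rud58]{Rud58} M.~E.~Rudin, \emph{An unshellable triangulation of a tetrahedron}, Bull. Amer. Math. Soc. \textbf{64} (1958), 90--91.

\bibitem[Sch14]{Sch14} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem[ST08]{ST08} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem[TZ98]{TZ98} H.~Trappmann and G.~M.~Ziegler, \emph{Shellability of complexes of trees}, J. Combin. Theory Ser. A \textbf{82} (1998), 168--178.

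\bibitem[Zie95]{Zie95} G.~M.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
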